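\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\M}{\mathfrak M}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\so}{\mathtt s}
\newcommand{\ta}{\mathtt t}
\newcommand{\So}{\mathtt S}
\newcommand{\Ta}{\mathtt T}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}

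\title{Multiple Poisson groupoids from decorated surfaces and their integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected Lie group with a quadratic Lie algebra. \'Alvarez showed that reflecting a decorated surface in one or two families of boundary edges turns the moduli space of flat $G$-bundles into a Poisson groupoid or a double Poisson groupoid. We extend this to any number $n$ of families and solve the integration problem for all the resulting structures:
\begin{enumerate}
\item the moduli space is an $n$-fold Poisson groupoid;
\item it is a face of a symplectic $(n+1)$-fold groupoid if and only if it is integrable as a Poisson manifold, and this happens if and only if one explicit Lie algebroid over its base is integrable.
\end{enumerate}
For the usual decorations we obtain explicit Hausdorff integrations, on every surface. We also show that the integrability condition can fail, and that the first equivalence in (2) is false for general Poisson groupoids, even for those with 1-connected source fibers.
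\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The global object expected to integrate a Poisson groupoid is a symplectic double groupoid \cite{Wei,Mac}. Lu and Weinstein constructed one for Poisson groups \cite{LW}. In general, a necessary condition for its existence is that the Poisson groupoid be integrable as a Poisson manifold. Stefanini raised the question of whether such a Poisson groupoid always has a symplectic double, and proved that it does under strong lifting assumptions \cite{Ste}.

Surfaces supply a large class of Poisson groupoids. Li-Bland and \v Severa \cite{LS}, building on \cite{AMM}, attached a Poisson manifold to a surface whose boundary is decorated with Lagrangian subalgebras and with submanifolds of a Lie group $G$. The main result of \cite{Al1}, Theorem 3.5 there, says that this manifold is a Poisson groupoid when the surface is a double and the decoration is symmetric. With two reflections it is a double Poisson groupoid \cite[Thm.~4.7]{Al1}.

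Some of these groupoids have since been integrated. In \cite{Al2} the Lu--Weinstein construction is extended to Lie bialgebroids whose Courant algebroid is transitive and has an integrable Atiyah algebroid; see also \cite{AGJ}. The closest work to ours is \cite{Al3}. There the configuration Poisson groupoids of flags of \cite{LMY} are realized on a decorated disk and integrated to symplectic double groupoids, and every decorated moduli space is shown to be a Poisson submanifold of an integrable Poisson manifold. Related integrations by fibered products appear in \cite{Al5}. Integrability does not pass to Poisson submanifolds, and as far as we know the problem has remained open for general decorations, as well as for the double Poisson groupoids of \cite{Al1}.

In this work we settle it for all surfaces, all symmetric decorations and any number $n$ of reflections. Gluing $2^n$ copies of a surface gives an $n$-fold Poisson groupoid, see Theorem \ref{thm:poi}. Our main result, Theorem \ref{thm:int}, says that it is a face of a symplectic $(n+1)$-fold groupoid exactly when it is integrable as a Poisson manifold, and reduces this condition to the integrability of one Lie algebroid on the base. The face is the moduli space itself, and not a covering of it. No subgroup is assumed to be closed and no source fiber is assumed to be connected. Theorem \ref{thm:exp} gives explicit Hausdorff integrations for a class of decorations which contains all the examples of \cite[\S 3]{Al1}.

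The result is sharp in two senses. Example \ref{exa:non} is a non-integrable Poisson groupoid produced by \cite[Thm.~3.5]{Al1}, so the condition cannot be removed. Theorem \ref{thm:cou} exhibits an integrable Poisson groupoid with no symplectic double, so the question of \cite{Ste} has a negative answer for general Poisson groupoids. As in \cite{Al1}, we work where the gauge action is free and proper. We do not treat singular quotients, nor the Lie 2-groups of \cite[\S 4.2]{Al1}.

Several of our tools are borrowed. Double groupoids of commuting squares, with an alternating sum of 2-forms on them, come from \cite{LW,Al2,AGJ}. Integrating a Poisson quotient through a pulled back Dirac structure is the method of \cite{BIL,Al4}. The calculus of words in \S\ref{sub:dec} is due to \v Severa \cite{Sev}. What has to be added is a way of dividing by the kernel of the 2-form without destroying the other $n$ multiplications. We divide only the edges of a cube, and then impose the commutativity of its faces in quotient groups which need not be Hausdorff.

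\section{Preliminaries}

\subsection{Multiple Poisson groupoids}
We write $\so,\ta,\mathtt u$ for the source, target and unit maps of a Lie groupoid. Its Lie algebroid is $\ker T\so$ along the units, with anchor $\rho$, and $l^r$ is the right invariant extension of a section $l$. We use three facts from \cite[Ch.~6]{MM}: an integrable Lie algebroid has an integration with 1-connected source fibers; its morphisms to integrable Lie algebroids lift to that integration; and its Lie subalgebroids are integrable.

Lie subgroups are second countable, but need not be closed or connected. They are {\em weakly embedded}: a smooth map with values in a Lie subgroup is smooth as a map to that subgroup. We put $[n]=\{1,\dots,n\}$.

\begin{defi}\label{def:mul}
Let $J$ be a finite set. A {\em $J$-fold Lie groupoid} consists of manifolds $Y_I$, $I\subset J$, and Lie groupoid structures $\so_i,\ta_i:Y_I\rightrightarrows Y_{I-i}$, $i\in I$, such that:
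\begin{enumerate}
\item the structure maps in each direction are groupoid morphisms for every other direction;
\item for $y\in Y_I$, any vectors $u_i\in T_{\so_i(y)}Y_{I-i}$, $i\in I$, with $T\so_j(u_i)=T\so_i(u_j)$ for $i\neq j$ are the images of a single vector in $T_yY_I$.
\end{enumerate}
It is {\em Poisson} (resp.\ {\em symplectic}) if $Y_J$ has a Poisson (resp.\ symplectic) structure which is multiplicative in every direction. An {\em integration} of an $n$-fold Poisson groupoid $(Y_I)_{I\subset[n]}$ is an extension of it to a symplectic $(\{0\}\cup[n])$-fold groupoid for which $\ta_0:Y_{\{0\}\cup[n]}\to Y_{[n]}$ is a Poisson map.
\end{defi}

For two directions, (2) says that the double source map is a submersion. As usual in integrability questions, groupoids that integrate Lie algebroids, and so the $Y_I$ with $0\in I$, are not required to be Hausdorff.

\subsection{Multiplicative forms}
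Let $\Omega$ be a closed multiplicative 2-form on a Lie groupoid $\G\rightrightarrows Y$ with Lie algebroid $L$. Its {\em infinitesimal form} is the map $\sigma:L\to T^*Y$, $\sigma(l)=i_l\Omega|_{TY}$. By \cite[\S 3]{BCWZ}, $\Omega$ vanishes on the units, changes sign under inversion, and satisfies
\begin{equation}\label{eq:im}
i_{l^r}\Omega=\ta^*\sigma(l),\qquad \sigma([l,l'])=\mathcal L_{\rho(l)}\sigma(l')-i_{\rho(l')}d\sigma(l).
\end{equation}
The following facts are standard.

\begin{lem}\label{lem:for}
\begin{enumerate}
\item If $\G$ is source-connected and $\sigma=0$, then $\Omega=0$.
\item If $\sigma$ is an isomorphism and $\rho=\pi^\sharp\circ\sigma$ for a Poisson structure $\pi$, then $(\G,\Omega)$ is a symplectic groupoid integrating $\pi$.
\item Let $\N\subset\G$ be a wide Lie subgroupoid on which $\Omega$ vanishes. If $\G\to\G'$ is a principal bundle for right multiplication by $\N$, or for two-sided multiplication by $\N\times\N$, then $\Omega$ descends to $\G'$.
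\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{eq:im} and closedness, $\Omega$ is a pullback along $\so$, and it vanishes on the units. (2) If $w\in\ker\Omega$, then \eqref{eq:im} gives $T\ta(w)=0$, and inversion gives $T\so(w)=0$. So $w$ is a value of some $l^r$, and \eqref{eq:im} gives $w=0$. The same identity shows that $\ta$ is Poisson. (3) By multiplicativity, the two pullbacks of $\Omega$ to $\G\times_{\G'}\G$ agree.
\end{proof}

\begin{lem}\label{lem:exp}
In the Lie algebroid of a Lie groupoid, no sequence of nonzero vectors $l_k\in\ker\rho$ whose exponentials are units converges to a point of the zero section.
\end{lem}
\begin{proof}
Take a local frame $(b_j)$. Sending $\sum_jc_jb_j(y)$ to the time one flow of $\sum_j c_jb_j^r$ from $\mathtt u(y)$ is a local diffeomorphism along the zero section. It restricts to the exponential maps of the isotropy groups.
\end{proof}

\subsection{Decorated moduli spaces}\label{sub:dec}
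Let $G$ be a connected Lie group with an invariant nondegenerate symmetric form $\langle\,,\rangle$ on $\g$. Let $\theta^l,\theta^r$ be the Maurer--Cartan forms. Following \cite{Sev}, for a manifold $Y$ we give $C^\infty(Y,G)\times\Omega^2(Y)$ the group law
\[ (f,\alpha)(g,\beta)=\left(fg,\ \alpha+\beta-\tfrac12\langle f^*\theta^l,g^*\theta^r\rangle\right).\]
We write $\hat f=(f,0)$, and $[W]$ for the second component of an element $W$. The inverse of $(f,\alpha)$ is $(f^{-1},-\alpha)$ and the elements $(1,\alpha)$ are central. Hence, for a word $W$ with first component $1$, the form $[W]$ is invariant under cyclic permutations. Also $[W_1W_2^{-1}]=[W_1]-[W_2]$ if $W_1$ and $W_2$ have the same first component. The Polyakov--Wiegmann identity for the Cartan 3-form $\eta$ reads
\begin{equation}\label{eq:pw}
d[\hat f_1\cdots\hat f_k]=(f_1\cdots f_k)^*\eta-\textstyle\sum_jf_j^*\eta .
\end{equation}

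Let $\Sigma$ be a compact oriented surface without closed components, and let $V\subset\partial\Sigma$ be a finite set meeting every boundary circle. It cuts $\partial\Sigma$ into a set $E$ of oriented edges $e$, going from $\So(e)$ to $\Ta(e)$. The gauge group $G^V$ acts on $M=\hom(\Pi_1(\Sigma,V),G)$, and $\mu=(\mu_e):M\to G^E$ is the boundary holonomy.

An element $a=(a_v^-,a_v^+)_{v\in V}$ of $(G\times G)^V$ has one component for each end of an edge. It acts on $G^E$ by $(a\cdot g)_e=a^+_{\Ta(e)}g_e(a^-_{\So(e)})^{-1}$. For $\zeta\in(\g\oplus\g)^V$ let $\zeta_{G^E}$ be the generator of $\exp(t\zeta)$, and put
\[ \tau(\zeta)=\tfrac12\sum_{e\in E}\left(\langle g_e^*\theta^r,\zeta^+_{\Ta(e)}\rangle+\langle g_e^*\theta^l,\zeta^-_{\So(e)}\rangle\right)\in\Omega^1(G^E).\]
The map $\zeta\mapsto(\zeta_{G^E},\tau(\zeta))$ is equivariant, it is an isomorphism onto $T_gG^E\oplus T_g^*G^E$ at each $g$, and
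\begin{equation}\label{eq:pair}
\tau(\zeta)(\xi_{G^E})+\tau(\xi)(\zeta_{G^E})=\sum_{v}\left(\langle\zeta_v^+,\xi_v^+\rangle-\langle\zeta^-_v,\xi^-_v\rangle\right).
\end{equation}
Orthogonality in $(\g\oplus\g)^V$ refers to the right hand side. We embed $\g^V$ diagonally.

The manifold $M$ carries a 2-form $\omega$ \cite[Thm.~1.2]{LS}. Take any triangulation whose set of boundary vertices is $V$, and frame the flat bundles at all its vertices. The pullback of $\omega$ is then the sum over the triangles of $[\hat g_1\hat g_2\hat g_3]$, where $g_1g_2g_3=1$ is the boundary relation of the triangle. By \cite[Thm.~4.1, Prop.~4.2]{Mei}, for $\xi\in\g^V$,
\begin{equation}\label{eq:qh}
d\omega=-\sum_e\mu_e^*\eta,\qquad i_{\xi_M}\omega=\mu^*\tau(\xi),\qquad (\operatorname{im}T_x\mu)^\circ=\{\tau(\xi)_{\mu(x)}\mid \xi_M(x)=0\}.
\end{equation}
The opposite sign convention amounts to reversing the metric, which affects none of our statements.

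Let $V_0\subset V$, and take a Lagrangian subalgebra $\fa_v\subset\g\oplus\g$ for each $v\in V_0$. Let $A_v\subset G\times G$ and $K_v\subset G$ be the connected subgroups integrating $\fa_v$ and $\fa_v\cap\g_\Delta$. Put
\begin{equation}\label{eq:AK}
A=\prod_{v\in V_0}A_v\subset(G\times G)^V,\qquad K=\prod_{v\in V_0}K_v\times G^{V-V_0}\subset G^V,
\end{equation}
with Lie algebras $\fa$ and $\fk$.

\begin{lem}\label{lem:tra}
If the stabilizer of $x\in M$ in $\fk$ is zero, then $\operatorname{im}T_x\mu+\fa_{G^E}=T_{\mu(x)}G^E$.
\end{lem}
\begin{proof}
By \eqref{eq:qh}, a covector that kills the first summand is $\tau(\xi)$ with $\xi\in\g^V$ and $\xi_M(x)=0$. By \eqref{eq:pair}, it kills the second one only if $\xi\perp\fa$, that is, only if $\xi\in\fk$.
\end{proof}

Suppose now that $V_0=V$. A {\em decoration} consists of the $\fa_v$ and an {\em invariant submanifold} $H\subset G^E$, by which we mean an immersed submanifold on which $A$ acts smoothly. The space
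\begin{equation}\label{eq:nu}
\nu_h=\{\zeta\mid \zeta_{G^E}(h)=0,\ \tau(\zeta)|_{T_hH}=0\}
\end{equation}
is isomorphic to the conormal space of $H$ at $h$, and $\nu_h\subset\fa^\perp=\fa$ by \eqref{eq:pair}. Let $U\subset\mu^{-1}(H)$ be an open invariant subset on which $K$ acts freely and properly. It is a manifold by Lemma \ref{lem:tra}. For $x\in U$ put
\begin{equation}\label{eq:dir}
L_x=\{(u,\zeta)\in T_xU\times\fa\mid T\mu(u)=\zeta_{G^E}\},\qquad \sigma_U(u,\zeta)=(\mu^*\tau(\zeta)-i_u\omega)|_{T_xU}.
\end{equation}
The canonical Poisson structure $\pi$ on $U/K$ is the one whose pullback along $q:U\to U/K$ is the Dirac structure $\{u\oplus\sigma_U(u,\zeta)\}$; see \cite[Thm.~1.1]{LS} and the proof of \cite[Prop.~2.7]{Al1}. That is,
\begin{equation}\label{eq:pi}
\operatorname{im}\sigma_U=q^*T^*(U/K),\qquad \pi^\sharp(\alpha)=Tq(u)\ \text{ whenever }\ \sigma_U(u,\zeta)=q^*\alpha .
\end{equation}
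It is symplectic if $H$ is an $A$-orbit. Lemma \ref{lem:tra} gives $\dim L_x=\dim M$, so $\ker\sigma_U$ has dimension $\dim K+\operatorname{codim}H$. By \eqref{eq:qh} it follows that
\begin{equation}\label{eq:ker}
\ker\sigma_U=\{(\xi_M,\xi)\mid\xi\in\fk\}\oplus\{(0,\zeta)\mid\zeta\in\nu_{\mu(x)}\}.
\end{equation}

\section{Multiple Poisson groupoids and reflected surfaces}\label{sec:poi}

We first describe the moduli spaces and state the result. Then we construct a groupoid with one more direction and a closed multiplicative 2-form on it. This proves the result, and it is also the starting point of \S\ref{sec:int}.

\subsection{Gluing $2^n$ copies of a decorated surface}
Let $S_1,\dots,S_n\subset E$ be pairwise disjoint sets with union $S$. We call their elements {\em mirrors}. Let $V_0$ be the set of vertices that lie on no mirror. We assume that $V_0$ meets every component of $\Sigma$ and that every edge outside $S$ has an endpoint in $V_0$. Thus $E=S\sqcup E'\sqcup E''$, where the edges of $E'$ have both endpoints in $V_0$ and those of $E''$ have exactly one.

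For $I\subset[n]$ let $Q_I=\{\pm1\}^I$. For $\epsilon\in Q_I$ put $\sgn\epsilon=\prod_i\epsilon_i$, and let $\epsilon^i$ be $\epsilon$ with the $i$-th sign changed. Define
\[ \widetilde\Sigma=(\Sigma\times Q_{[n]})/\!\sim,\qquad (p,\epsilon)\sim(p,\epsilon^i)\quad\text{if $p$ lies on an edge of $S_i$}.\]
At most two mirrors meet at a point, so $\widetilde\Sigma$ is a surface. We orient the copy $\Sigma\times\{\epsilon\}$ by $\sgn\epsilon$ and mark the points $\widetilde V=V_0\times Q_{[n]}$. Our assumptions ensure that $(\widetilde\Sigma,\widetilde V)$ is as in \S\ref{sub:dec}, and we put a tilde on the objects attached to it. Its edges are the copies of the edges in $E'$ and the {\em crossing edges}, each made of two copies of an edge in $E''$.

For $e\in E''$ put $o(e)=1$ and $a_e=a^+_{\Ta(e)}$ if $\Ta(e)\in V_0$. Otherwise put $o(e)=-1$ and $a_e=a^-_{\So(e)}$. Then $\gamma_e=\mu_e^{o(e)}$ is the holonomy along $e$ from the mirror to $V_0$. Let $F_i$ consist of $S_i$ and the edges of $E''$ that touch $S_i$, so that $F=E-E'$ is the disjoint union of the $F_i$.

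\begin{defi}\label{def:sym}
A {\em symmetric decoration} consists of:
\begin{enumerate}
\item Lagrangian subalgebras $\fa_v$ for $v\in V_0$, which define $A$ and $K$ as in \eqref{eq:AK};
\item an $A$-invariant submanifold $H\subset G^{E'}$;
\item Lie subgroups $H_e\subset G$ for $e\in E''$, such that $a_e\in H_e$ for all $a\in A$.
\end{enumerate}
For $e\in S$ we set $\gamma_e=\mu_e$, $a_e=1$ and $H_e=\{1\}$.
\end{defi}

These data decorate $\widetilde\Sigma$. The positive copies of $\Sigma$ receive $\fa_v$ and $H$. The negative copies receive the same data, with the two summands of $\g\oplus\g$ exchanged and the holonomies inverted. The crossing edges receive $H_e$.

Fix an open $K$-invariant subset $X\subset\mu_{E'}^{-1}(H)$ on which $K$ acts freely and properly, where $\mu_{E'}=(\mu_e)_{e\in E'}$. It is a manifold by Lemma \ref{lem:tra}. Let $q:X\to P=X/K$ be the quotient map. For $x\in X^{Q_I}$, $i\in I$ and $e\in F_i$ write
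\[ h_{e,\epsilon}(x)=\gamma_e(x_\epsilon)\gamma_e(x_{\epsilon^i})^{-1},\]
and define
\begin{align*}
X_I&=\{x\in X^{Q_I}\mid h_{e,\epsilon}(x)\in H_e\text{ for all } i\in I,\ e\in F_i,\ \epsilon\in Q_I\},\\
K_I&=\{k\in K^{Q_I}\mid k_{\epsilon,v}=k_{\epsilon^i,v}\text{ whenever $i\in I$ and $v$ lies on an edge of $S_i$}\},\\
\M_I&=X_I/K_I .
\end{align*}
The group $K_I$ is connected. It preserves $X_I$ because $K_v\subset H_e$ when $v\in V_0$ is an endpoint of $e\in E''$. We view $X_I$ as a subgroupoid of the pair groupoid of $X_{I-i}$, with source the face $\epsilon_i=-1$ and target the face $\epsilon_i=1$. We treat $K_I$ in the same way.

By van Kampen's theorem, a family $(x_\epsilon)$ which matches along the mirrors is a flat bundle on $\widetilde\Sigma$ framed at all the copies of $V$. If $e\in E''$ and $\sgn\epsilon=o(e)$, then $h_{e,\epsilon}(x)$ is the holonomy of the corresponding crossing edge. So forgetting the framings on the mirrors gives a principal bundle
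\[ \psi:X_{[n]}\to U\]
over an open subset $U\subset\widetilde\mu^{-1}(\widetilde H)$, and $\M_{[n]}=U/\widetilde K$. Let $\pi$ be its canonical Poisson structure.

\begin{thm}\label{thm:poi}
The manifolds $\M_I$, $I\subset[n]$, together with $\pi$, form an $n$-fold Poisson groupoid over $\M_\emptyset=P$.
\end{thm}

\begin{rema}
In \cite{Al1} the group $\widetilde K$ is assumed to act freely and properly on all of $\widetilde\mu^{-1}(\widetilde H)$. Restricting to constant families shows that we may then take $X=\mu_{E'}^{-1}(H)$, so that $\M_{[n]}$ is the whole moduli space. The cases $n=1,2$ then give \cite[Thms.~3.5 and 4.7]{Al1}.
\end{rema}

\subsection{An additional groupoid structure}
Consider the groupoid
\[ \X=\{(x',a,x)\in X\times A\times X\mid \mu_{E'}(x')=a\cdot\mu_{E'}(x)\}\rightrightarrows X,\]
with product $(x'',b,x')(x',a,x)=(x'',ba,x)$. Smooth maps and submersions into coset spaces of subgroups that may not be closed are defined in Appendix \ref{app}.

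\begin{lem}\label{lem:sub}
The groupoid $\X$ is a Lie groupoid, and the maps
\[ \X\to X\times G^F,\quad (x',a,x)\mapsto\left(x,(a_e^{-1}\gamma_e(x'))_{e}\right),\qquad X\to\prod_{e\in F}H_e\backslash G,\quad x\mapsto(H_e\gamma_e(x))_e\]
are submersions.
\end{lem}
\begin{proof}
By Lemma \ref{lem:tra}, the map $M\times A\to G^E$, $(x',a)\mapsto a^{-1}\cdot\mu(x')$, is a submersion along $X\times A$. Restrict it to the preimage of $H\times G^F$ and invert the factors with $o(e)=-1$. We get a submersion
\[ \Psi:X\times A\to H\times G^F,\qquad \Psi(x',a)=\left(a^{-1}\cdot\mu_{E'}(x'),(a_e^{-1}\gamma_e(x'))_e\right).\]
The first map of the statement is the base change of $\Psi$ along $\mu_{E'}:X\to H$. In particular, $\X$ is a manifold and $\so$ is a submersion. The composite of $\Psi$ with the projection to $\prod_eH_e\backslash G$ does not depend on $a$, and it is the second map.
\end{proof}

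The action groupoid $K\ltimes X=X\times_PX$ is a subgroupoid of $\X$ via $(k,x)\mapsto(kx,(k_v,k_v)_{v\in V_0},x)$. Two-sided multiplication by it is a principal action of $K\times K$, since it covers the action on $X\times X$. The quotient is a Lie groupoid
\[ \B'=\X/(K\times K)\rightrightarrows P,\]
and $\X$ is the pullback groupoid $q^!\B'=X\times_P\B'\times_PX$. We will need other groupoids of the same kind.

\begin{defi}\label{def:adm}
An {\em admissible groupoid} consists of a Lie groupoid $\B\rightrightarrows P$, normal Lie subgroups $N_e\subset H_e$ and smooth groupoid morphisms $a_e:\R=q^!\B\to H_e/N_e$ for $e\in F$, such that:
\begin{enumerate}
\item $a_e(k,x)=k_vN_e$ on $K\ltimes X$, if $e\in E''$ has the endpoint $v\in V_0$;
\item the map $\R\to X\times\prod_eN_e\backslash G$, $r\mapsto\left(\so(r),(N_ea_e(r)^{-1}\gamma_e(\ta(r)))_e\right)$, is a submersion.
\end{enumerate}
\end{defi}

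By Lemma \ref{lem:sub}, $\B'$ is admissible with $N_e=\{1\}$. For an admissible groupoid, let $\R_I$ be the set of $r\in\R^{Q_I}$ whose source $x$ and target $x'$ lie in $X_I$ and which satisfy
\begin{equation}\label{eq:face}
h_{e,\epsilon}(x')\,a_e(r_{\epsilon^i})=a_e(r_\epsilon)\,h_{e,\epsilon}(x)\quad\text{in }H_e/N_e,\qquad i\in I,\ e\in F_i,\ \epsilon\in Q_I .
\end{equation}
This is a groupoid over $X_I$ under the componentwise product, which we call direction $0$. It contains $K_I\ltimes X_I$ by condition (1). Put $\B_I=\R_I/(K_I\times K_I)$.

\begin{prop}\label{pro:cub}
The $X_I$ and $\R_I$ form an $(n+1)$-fold Lie groupoid, and so do the $\M_I$ and $\B_I$.
\end{prop}
\begin{proof}
By Lemmas \ref{lem:sub} and \ref{lem:A1}, the $X_I$ form an $n$-fold Lie groupoid. Consider the Lie subgroups $D_e=\{(h',h)\in H_e^2\mid h'h^{-1}\in N_e\}$ of $G^2$ and the smooth maps
\[ \Phi_e:\R\to D_e\backslash G^2,\qquad \Phi_e(r)=D_e\cdot\left(a_e(r)^{-1}\gamma_e(\ta(r)),\ \gamma_e(\so(r))\right).\]
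The set $\R_I$ is defined by the equations $\Phi_e(r_\epsilon)=\Phi_e(r_{\epsilon^i})$ for $i\in I$, $e\in F_i$. These maps have the following property.

\smallskip
$(*)$ {\em Let $w\in T_{\so(r)}X$. For each $e\in F$ let $\lambda_e$ be a tangent vector at $\Phi_e(r)$ whose second projection to $H_e\backslash G$ is the class of $T\gamma_e(w)$. Then some $u\in T_r\R$ satisfies $T\so(u)=w$ and $T\Phi_e(u)=\lambda_e$ for all $e$.}
\smallskip

Indeed, $D_e$ contains the diagonal of $H_e$, so $\lambda_e$ has a representative of the form $(c_e,T\gamma_e(w))$. Now lift $(w,(c_e)_e)$ by condition (2) of Definition \ref{def:adm}.

By $(*)$ and Lemma \ref{lem:sub}, the map $(\Phi_e)_e$ is a submersion. So Lemma \ref{lem:A1} shows that the $\R_I$ are weakly embedded and form an $n$-fold Lie groupoid in the directions $1,\dots,n$. Applying $(*)$ to the vertices of $Q_I$ one at a time shows that $\so_0:\R_I\to X_I$ is a submersion. Applying it at the vertex $(1,\dots,1)$ gives condition (2) of Definition \ref{def:mul} for $\{0\}\cup I$. The structure maps in direction $0$ are smooth by weak embeddedness.

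Finally, $K_I$ is closed in $K^{Q_I}$ and $X_I\to X^{Q_I}$ is equivariant, so $K_I$ acts freely and properly on $X_I$. The action of $K_I\times K_I$ on $\R_I$ is then principal, because it covers the action on $X_I\times X_I$. Lemma \ref{lem:A2} gives the second claim.
\end{proof}

\subsection{The multiplicative 2-form}
For a function $f$ of $x$, write $f'$ for the same function of $x'$. On $\X$ define the words
\[ W_e=(\hat\mu_e')^{-1}\,\hat a^+_{\Ta(e)}\,\hat\mu_e\,(\hat a^-_{\So(e)})^{-1}\quad(e\in E'),\qquad W_e=(\hat\gamma_e')^{-1}\,\hat a_e\,\hat\gamma_e\quad(e\in E''),\]
and put
\begin{equation}\label{eq:Om}
\varpi=\so^*\omega-\ta^*\omega-\sum_{e\in E'}[W_e]-\sum_{e\in E''}o(e)[W_e],\qquad
\Omega=\sum_{\epsilon\in Q_{[n]}}\sgn(\epsilon)\pr_\epsilon^*\varpi\in\Omega^2(\X_{[n]}).
\end{equation}
By \eqref{eq:face},
\[ \X_{[n]}=\{(x',a,x)\in X_{[n]}\times\widetilde A\times X_{[n]}\mid\widetilde\mu(\psi(x'))=a\cdot\widetilde\mu(\psi(x))\}.\]
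So the spaces $\widetilde\nu$ attached to $\widetilde H$ by \eqref{eq:nu} lie in the isotropy Lie algebras of $\X_{[n]}\rightrightarrows X_{[n]}$. These are also the isotropy Lie algebras of $\B'_{[n]}\rightrightarrows\M_{[n]}$.

\begin{prop}\label{pro:form}
The form $\Omega$ is closed, is multiplicative in all $n+1$ directions, and vanishes on $K_{[n]}\ltimes X_{[n]}$. It descends to $\B'_{[n]}$. There its infinitesimal form $\sigma$ in direction $0$ is onto $T^*\M_{[n]}$, has kernel $\widetilde\nu$, and satisfies $\rho=\pi^\sharp\circ\sigma$.
\end{prop}
\begin{proof}
For $i\geq1$, formula \eqref{eq:Om} has the shape $\ta_i^*\beta-\so_i^*\beta$, so $\Omega$ is multiplicative in direction $i$.

{\em Step (1): the form in terms of $\widetilde\Sigma$.} For an edge $f$ of $\widetilde\Sigma$ with holonomy $g_f$, put $W_f=(\hat g_f')^{-1}\hat a^+_{\Ta(f)}\hat g_f(\hat a^-_{\So(f)})^{-1}$. We claim that
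\begin{equation}\label{eq:Om2}
\Omega=(\so_0^*-\ta_0^*)\psi^*\widetilde\omega-\sum_{f\in\widetilde E}[W_f].
\end{equation}
Take $2^n$ copies of a triangulation of $\Sigma$. Let $f$ be the crossing edge made of the copies $\epsilon$ and $\delta=\epsilon^i$ of $e\in E''\cap F_i$, with $\sgn\epsilon=o(e)$. Abbreviate $\gamma_\epsilon=\gamma_e(x_\epsilon)$ and $a_\epsilon=a_e(r_\epsilon)$, so that $g_f=\gamma_\epsilon\gamma_\delta^{-1}$. Attach a triangle along the two halves of each such $f$. This gives a triangulation of a copy of $\widetilde\Sigma$ whose set of boundary vertices is $\widetilde V$. Therefore
\[ \psi^*\widetilde\omega=\sum_\epsilon\sgn(\epsilon)\pr_\epsilon^*\omega+\sum_{f\text{ crossing}}\beta_f,\qquad\text{where}\quad \hat g_f=(1,\beta_f)\,\hat\gamma_\epsilon\hat\gamma_\delta^{-1}.\]
Substituting this into $W_f$ and permuting cyclically, we obtain
\[ [W_f]-(\so_0^*-\ta_0^*)\beta_f=\left[\hat\gamma_\delta'(\hat\gamma'_\epsilon)^{-1}\hat a_\epsilon\hat\gamma_\epsilon\hat\gamma_\delta^{-1}\hat a_\delta^{-1}\right]=\left[W_e(r_\epsilon)W_e(r_\delta)^{-1}\right]=\pr_\epsilon^*[W_e]-\pr_\delta^*[W_e].\]
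If instead $f$ is the copy $\epsilon$ of $e\in E'$, then $W_f$ is a cyclic permutation of $W_e(r_\epsilon)^{\sgn\epsilon}$. This proves \eqref{eq:Om2}.

{\em Step (2): direction $0$.} Fix $f$ and drop it from the notation. By \eqref{eq:pw},
\begin{equation}\label{eq:dW}
d[W]=(g')^*\eta-g^*\eta-(a^+)^*\eta+(a^-)^*\eta .
\end{equation}
Take composable arrows $r_2=(x'',b,x')$ and $r_1=(x',a,x)$. Using $\hat a^+\hat g(\hat a^-)^{-1}=(1,[W])\hat g'$ twice, we get
\begin{equation}\label{eq:mW}
[W](r_2)+[W](r_1)=\left[\hat b^+\hat a^+\hat g\,(\hat b^-\hat a^-)^{-1}\right]=[W](r_2r_1)+[\hat b^+\hat a^+]-[\hat b^-\hat a^-].
\end{equation}
Sum over the edges and regroup by vertices. Since each $\widetilde\fa_v$ is an isotropic subalgebra,
\begin{equation}\label{eq:iso}
(a_v^+)^*\eta=(a_v^-)^*\eta,\qquad [\hat b_v^+\hat a_v^+]=[\hat b_v^-\hat a_v^-].
\end{equation}
Together with \eqref{eq:qh}, this shows that \eqref{eq:Om2} is closed and multiplicative in direction $0$.

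{\em Step (3): the infinitesimal form.} We have
\[ [W]=-\tfrac12\langle(a^+)^*\theta^l,g^*\theta^r\rangle+\tfrac12\langle(a^+g)^*\theta^l,(a^-)^*\theta^l\rangle .\]
Let $(u,\zeta)\in TX_{[n]}\times\widetilde\fa$ belong to the Lie algebroid of $\X_{[n]}$. The function $g$ is constant along the source fibers and $a=1$ on the units. Hence
\begin{equation}\label{eq:iW}
i_{(u,\zeta)}[W]\big|_{\text{units}}=-\tfrac12\left(\langle g^*\theta^r,\zeta^+\rangle+\langle g^*\theta^l,\zeta^-\rangle\right).
\end{equation}
By \eqref{eq:Om2} and \eqref{eq:dir}, the infinitesimal form of $\Omega$ is $(u,\zeta)\mapsto\psi^*\sigma_U(T\psi(u),\zeta)$. By \eqref{eq:ker}, its kernel is the direct sum of $\widetilde\nu$ and the Lie algebroid of $K_{[n]}\ltimes X_{[n]}$. Lemma \ref{lem:for}(1) shows that $\Omega$ vanishes on this groupoid, so $\Omega$ descends by Lemma \ref{lem:for}(3). It remains multiplicative by the last assertion of Lemma \ref{lem:A2}. The claims about $\sigma$ now follow from \eqref{eq:pi}.
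\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poi}]
The $\M_I$ form an $n$-fold Lie groupoid by Proposition \ref{pro:cub}. Fix $i\in[n]$. The Lie algebroid $L$ of $\B'_{[n]}\rightrightarrows\M_{[n]}$ is a VB-groupoid over $\M_{[n]}\rightrightarrows\M_{[n]-i}$, and $\rho:L\to T\M_{[n]}$ is a groupoid morphism. Multiplicativity of $\Omega$ in direction $i$ gives
\[ \sigma(l_1l_2)(w_1w_2)=\sigma(l_1)(w_1)+\sigma(l_2)(w_2)\]
for composable $l_1,l_2\in L$ and composable tangent vectors $w_1,w_2$. So $\sigma$ is a fiberwise surjective morphism from $L$ to the cotangent groupoid.

It maps $\ker\ta$ onto $\ker\ta$. This holds over the units, where $\sigma$ respects the splitting into units and $\ker\ta$, and it follows elsewhere by left translation with zero vectors. Now take composable covectors $\alpha_1,\alpha_2$. Choose $l_1$ with $\sigma(l_1)=\alpha_1$, and choose $l$ over the base point of $\alpha_2$ with $\ta(l)=\so(l_1)$. Then $\alpha_2-\sigma(l)\in\ker\ta$, so adding an element of $\ker\ta$ to $l$ gives a lift $l_2$ of $\alpha_2$ composable with $l_1$. Hence
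\[ \pi^\sharp(\alpha_1\alpha_2)=\rho(l_1l_2)=\pi^\sharp(\alpha_1)\,\pi^\sharp(\alpha_2).\]
This says that the graph of the $i$-th multiplication is coisotropic.
\end{proof}

\section{Integration to multiple symplectic groupoids}\label{sec:int}

\subsection{The integrability criterion}
We keep the setting of \S\ref{sec:poi}. The space $(\g\oplus\g)^{V_0}$ has one summand $\g$ for each end of an edge in $E'$ and one for each $e\in E''$. For $h\in H$ define $\nu_h$ inside the first group of summands by \eqref{eq:nu}, using only the edges of $E'$. Put
\[ \fn_h=\nu_h\oplus\bigoplus_{e\in E''}\fh_e^\perp .\]
By \eqref{eq:pair} and Definition \ref{def:sym}, $\fn_h$ is orthogonal to $\fa$, so $\fn_h\subset\fa$. In particular, $\fh_e^\perp\subset\fh_e$. For any Lie subgroup $C\subset G$ with $\mathfrak c^\perp\subset\mathfrak c$, we denote by $C^\perp$ the connected normal subgroup of $C$ integrating $\mathfrak c^\perp$.

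We have $\Ad_a\fn_h=\fn_{a\cdot h}$ for $a\in A$. So the spaces $\fn_x=\fn_{\mu_{E'}(x)}$ form a conjugation invariant bundle inside the isotropy Lie algebras of $\X$. It descends to a bundle of ideals $\fn$ in the Lie algebroid $B'$ of $\B'$, and we obtain a Lie algebroid
\[ B=B'/\fn\longrightarrow P .\]
Its fiber at $q(x)$ is $\{(u,\zeta)\in T_xX\times\fa\mid T\mu_{E'}(u)=\zeta_H\}/(\fk\oplus\fn_x)$.

\begin{thm}\label{thm:int}
For every $n$ and every symmetric decoration, the following are equivalent.
\begin{enumerate}
\item The Poisson manifold $(\M_{[n]},\pi)$ is integrable.
\item The Lie algebroid $B$ is integrable.
\item The $n$-fold Poisson groupoid $(\M_I)_{I\subset[n]}$ is integrated by a symplectic $(n+1)$-fold groupoid.
\end{enumerate}
\end{thm}

\begin{rema}
The Lie algebroid $B$ depends on $S$, but not on its partition into the $S_i$. So the $n$-fold problem is solvable if and only if the moduli space of the single double $\Sigma\cup_S\Sigma$ is an integrable Poisson manifold.
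\end{rema}

Call a Lie subgroup $C\subset G$ {\em regular} if $\mathfrak c^\perp\subset\mathfrak c$ and $C^\perp$ is closed in $C$. Examples are $G$ itself, subgroups with Lagrangian Lie algebra, and parabolic subgroups of complex semisimple groups.

\begin{thm}\label{thm:exp}
Suppose that $H_e$ is regular for all $e\in E''$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $H$ is open in a product of double cosets $\prod_{e\in E'}C_e^+g_eC_e^-$, where the $C_e^\pm$ are regular and $a^+_{\Ta(e)}\in C^+_e$, $a^-_{\So(e)}\in C^-_e$ for all $a\in A$;
\item[(b)] $H$ is an $A$-orbit.
\end{enumerate}
Let $\N\subset\X$ be the bundle of connected subgroups integrating the $\fn_x$. Then $\B=(\X/\N)/(K\times K)$ is admissible with $N_e=H_e^\perp$ for $e\in E''$, and the $\B_I$ form a Hausdorff integration of $(\M_I)_{I\subset[n]}$. The symplectic form on $\B_{[n]}$ pulls back to \eqref{eq:Om}.
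\end{thm}

\subsection{Reduction of the edges of a cube}
Let us first record the form of $\widetilde\nu$. On a crossing edge with holonomy $h\in H_e$, the conditions \eqref{eq:nu} read $\zeta^+=\Ad_h\zeta^-$ and $\zeta^+\in\fh_e^\perp$. So, at $x\in X_{[n]}$,
\begin{equation}\label{eq:nut}
\widetilde\nu=\Big\{(\zeta_\epsilon)\in\bigoplus_\epsilon\fn_{x_\epsilon}\ \Big|\ \zeta_{\epsilon,e}=\Ad_{h_{e,\epsilon}(x)}\zeta_{\epsilon^i,e}\ \text{ for all $i$, $\epsilon$ and } e\in E''\cap F_i\Big\}.
\end{equation}
Both theorems rest on the next result.

\begin{prop}\label{pro:red}
Let $\B'\xleftarrow{\,j\,}\B''\xrightarrow{\,p\,}\B$ be morphisms of Lie groupoids over $P$ which integrate the identity of $B'$ and the projection $B'\to B$. Suppose that $p$ is surjective and that its kernel has connected fibers. Then $\B$ is admissible with $N_e=H_e^\perp$ for $e\in E''$. Moreover, $j^*\Omega$ descends to a symplectic form on $\B_{[n]}$ which makes the $\B_I$ into an integration of $(\M_I)_{I\subset [n]}$.
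\end{prop}
\begin{proof}
Pull the diagram back along $q$ to $\X\leftarrow\Y\to\Z$, and let $\N\subset\Y$ be the kernel of the second map. Since $j$ is a local diffeomorphism, $\B''$ is admissible with the morphisms $a_e\circ j$, again denoted by $a_e$, and trivial normal subgroups. Also $\Y_I\to\X_I$ is a local diffeomorphism. We keep the symbols $\Omega$ and $\varpi$ for the pullbacks.

The fibers of $\N$ are connected and have Lie algebras $\fn_x$. Therefore
\begin{equation}\label{eq:N}
(\so,(a_e)_e):\N\to X\times\prod_{e\in E''}H_e^\perp
\end{equation}
is well defined, and it is a surjective submersion. So $a_e$ descends to a morphism $\Z\to H_e/H_e^\perp$, which is smooth because $p$ has local sections. The conditions of Definition \ref{def:adm} pass from $\Y$ to $\Z$. By Proposition \ref{pro:cub}, the $\M_I$ and $\B_I$ form an $(n+1)$-fold Lie groupoid.

{\em Step (1): lifting cubes.} Let $z$ be a germ of a smooth map into $\Z_{[n]}$, and lift each $z_\epsilon$ to a germ $y_\epsilon$ in $\Y$. Let $e\in E''\cap F_i$. If $\epsilon_i=1$, there is a unique smooth germ $m_{e,\epsilon}$ in $H_e^\perp$ such that
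\[ h_{e,\epsilon}(x')\,a_e(y_{\epsilon^i})=a_e(y_\epsilon)\,m_{e,\epsilon}\,h_{e,\epsilon}(x)\quad\text{in }H_e .\]
If $\epsilon_i=-1$, put $m_{e,\epsilon}=1$. By \eqref{eq:N} there is a germ $m_\epsilon$ in $\N$ over $x_\epsilon$ with $a_e(m_\epsilon)=m_{e,\epsilon}$ for all $e$. Then $(y_\epsilon m_\epsilon)_\epsilon$ satisfies \eqref{eq:face} in $H_e$, so it lifts $z$ to $\Y_{[n]}$.

If $(y_\epsilon)$ lies in $\Y_{[n]}$ at the base point of the germ, we can take all the $m_\epsilon$ to be units there. Hence $\Y_{[n]}\to\Z_{[n]}$ is a surjective submersion. It is thus a principal bundle for right multiplication by its kernel $\N_{[n]}=\Y_{[n]}\cap\N^{Q_{[n]}}$.

If the face $\epsilon_i=-1$ of $(y_\epsilon)$ already lies in $\Y_{[n]-i}$, we can take the $m_\epsilon$ on that face to be units identically. So we can lift with a prescribed source in direction $i$. Hence germs of composable pairs lift to germs of composable pairs in each direction $i\geq1$. The same is clear in direction $0$.

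{\em Step (2): $\Omega$ vanishes on $\N_{[n]}$.} The fibers of $\N_{[n]}$ may be disconnected, so this needs a computation. On $\N$ we have $\so=\ta$, and hence
\[ \varpi|_\N=-\varpi'-\sum_{e\in E''}o(e)[W_e],\qquad\varpi'=\sum_{e\in E'}[W_e].\]
Identities \eqref{eq:dW}, \eqref{eq:mW} and \eqref{eq:iW} hold for each $e\in E'$. When we sum the first two over $E'$ and use \eqref{eq:iso}, the only terms left are $\pm a_e^*\eta$ and $\pm[\hat b_e\hat a_e]$ with $e\in E''$. They vanish on $\N$ because $\fh_e^\perp$ is an isotropic subalgebra. So $\varpi'$ is closed and multiplicative on $\N$. Its infinitesimal form is zero by \eqref{eq:iW} and the definition of $\nu_h$. Lemma \ref{lem:for}(1) gives $\varpi'=0$ on $\N$.

Now let $e\in E''\cap F_i$ and $\delta=\epsilon^i$. On $\N_{[n]}$ write $h=h_{e,\epsilon}(x)$, $\gamma_\epsilon=\gamma_e(x_\epsilon)$ and $a_\epsilon=a_e(r_\epsilon)$. Equation \eqref{eq:face} reads $ha_\delta=a_\epsilon h$. Since $h$ takes values in $H_e$ and $a_\delta,a_\epsilon$ take values in $H_e^\perp$, we have $[\hat h\hat a_\delta]=0=[\hat a_\epsilon\hat h]$. So $\hat a_\epsilon=\hat h\hat a_\delta\hat h^{-1}$. Moreover, $\hat\gamma_\epsilon$ and $\hat h\hat\gamma_\delta$ differ by a central element. It follows that
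\[ W_e(r_\epsilon)=\hat\gamma_\epsilon^{-1}\hat a_\epsilon\hat\gamma_\epsilon=\hat\gamma_\delta^{-1}\hat a_\delta\hat\gamma_\delta=W_e(r_\delta).\]
These two words enter \eqref{eq:Om} with opposite signs. Therefore $\Omega$ vanishes on $\N_{[n]}$.

{\em Step (3): conclusion.} By Lemma \ref{lem:for}(3), $\Omega$ descends to a closed form on $\Z_{[n]}$. It is multiplicative in all directions by Step (1). It vanishes on $K_{[n]}\ltimes X_{[n]}$, so it descends further to $\B_{[n]}$, where it is still multiplicative by Lemma \ref{lem:A2}. By \eqref{eq:nut}, the Lie algebroid of $\N_{[n]}$ is $\widetilde\nu$. Hence the Lie algebroid of $\B_{[n]}\rightrightarrows\M_{[n]}$ is the quotient of that of $\B'_{[n]}$ by $\widetilde\nu=\ker\sigma$. Proposition \ref{pro:form} and Lemma \ref{lem:for}(2) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
It is immediate that (3) implies (1).

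Assume (1). By \eqref{eq:im} and $\rho=\pi^\sharp\circ\sigma$, the map $\sigma$ is a Lie algebroid morphism to $T^*\M_{[n]}$. The constant families give a morphism $\B'\to\B'_{[n]}$ over the iterated unit embedding $P\hookrightarrow\M_{[n]}$. Composing its derivative with $\sigma$ gives a Lie algebroid morphism $B'\to T^*\M_{[n]}$. On constant families $h_{e,\epsilon}=1$, so by \eqref{eq:nut} the kernel of this morphism is $\fn$. Thus $B$ is a Lie subalgebroid of $T^*\M_{[n]}$, and (2) follows.

Assume (2). Let $\B''$ and $\B$ be the integrations of $B'$ and $B$ with 1-connected source fibers. Then $j$ and $p$ exist. The map $p$ is a submersion, and it is onto because $\B$ is source-connected. On a source fiber, $p$ is a principal bundle whose group is the corresponding fiber of $\ker p$. The total space is connected and the base is simply connected, so this group is connected. Proposition \ref{pro:red} gives (3).
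\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Let $\N_h\subset A$ be the connected subgroup integrating $\fn_h$. We claim that the $\N_h$ are closed and form a locally trivial subbundle of $A\times H$.

In case (a), let $C$ be the product of all the $C^\pm_e$ and of the $H_e$, $e\in E''$. Let $N\subset C$ be the product of the subgroups $(C^\pm_e)^\perp$ and $H_e^\perp$. Since $A\subset C$ and $\fa$ is Lagrangian, we have $N\subset A$. The group $N$ is closed in $C$, hence in $A$. At an edge $e\in E'$, the conditions \eqref{eq:nu} read $\zeta^+=\Ad_{h_e}\zeta^-$ and $\zeta^\pm\in(\mathfrak c_e^\pm)^\perp$. So $\N_h$ is the identity component of the stabilizer of $h$ in $N$. We have $\N_{c\cdot h}=c\N_hc^{-1}$ for $c\in C$, and local sections of the orbit map of $C$ prove the claim.

In case (b), let $\zeta\in\fa$ fix $h$ and satisfy $\zeta_e\in\fh_e^\perp$ for all $e\in E''$. Removing the components $\zeta_e$ leaves an element of $\fa$ which fixes $h$. It lies in $\nu_h$ by \eqref{eq:pair}, because $\fa$ spans $T_hH$. So $\N_h$ is the identity component of the closed subgroup $\{a\in A\mid a\cdot h=h,\ a_e\in H_e^\perp\text{ for }e\in E''\}$. Local sections of the orbit map of $A$ prove the claim.

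Hence $\N$ is a closed embedded normal bundle of groups in $\X$, and $\X/\N$ is a Hausdorff Lie groupoid. Apply Proposition \ref{pro:red} with $\B''=\B'$ and $\Z=\X/\N$. The manifolds $\Z_I$ inject into powers of $\Z$, and $K_I\times K_I$ acts properly on them. So the $\B_I$ are Hausdorff.
\end{proof}

\subsection{Examples}

\begin{exa}
In every example of \cite[\S 3]{Al1}, each edge is decorated with $G$, with a subgroup whose Lie algebra is Lagrangian, or with a Borel subgroup. Theorem \ref{thm:exp}(a) integrates all these Poisson groupoids. It applies to the disks of \cite{Al3} whose edges are all decorated with $G$. It still applies when the disk is replaced by any surface, when there are several families of mirrors, and when an edge joining two vertices of Borel type is decorated with a Bruhat double coset. For $n=2$ we obtain symplectic triple groupoids over the double Poisson groupoids of \cite[Thm.~4.7]{Al1} with such decorations.
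\end{exa}

\begin{exa}
Let $(\g,\mathfrak e,\mathfrak f)$ be a Manin triple and let $n\geq2$. Take a polygon with $n+2$ sides, and let $S_1,\dots,S_n$ be $n$ consecutive sides. Then $V_0$ is a single vertex. Decorate it with $\mathfrak e\oplus\mathfrak f$, and its outgoing and incoming edges with the connected subgroups integrating $\mathfrak e$ and $\mathfrak f$. The group $K=G^{n+1}$ acts simply transitively on $X=M$, and $\widetilde H$ is a single orbit. So $\M_{[n]}$ is a symplectic $n$-fold groupoid over a point. Its dimension is
\[ \dim X_{[n]}-\dim K_{[n]}=\left(2^{n-1}(n+1)-2^n-2^{n-2}(n-1)\right)\dim G=2^{n-2}(n-1)\dim G .\]
For $n=2$ it is the double groupoid of \cite{LW}.
\end{exa}

\begin{exa}\label{exa:non}
The conditions of Theorem \ref{thm:int} can fail. Take $G=SL_2(\mathbb C)$ with $\langle\xi,\xi'\rangle=\operatorname{Re}\operatorname{tr}(\xi\xi')$, and let $Z=\operatorname{diag}(1,-1)$. Let $H\subset G$ be the union of the conjugacy classes of
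\[ h_t=\exp\left((1+t+it^2/2)Z\right),\qquad -\tfrac12<t<\tfrac12 .\]
It is the preimage under the trace of an embedded arc in $\mathbb C-\{\pm2\}$, so it is a real hypersurface. The centralizer of $h_t$ has Lie algebra $\mathbb CZ$, and $\nu_{h_t}$ is the part of it orthogonal to $(1+it)Z$. Thus $\nu_{h_t}=\mathbb R\,(t+i)Z$.

Let $\Sigma$ be an annulus and $n=1$. On one boundary circle put a single vertex $v_0$, decorated with $\g_\Delta$, and decorate the edge with $H$. On the other circle put three vertices and one mirror, and decorate the two remaining edges with $G$. Decorate the vertex $v$ between them with a Lagrangian subalgebra complementary to $\g_\Delta$, such as the standard $\g^*$. The loop at $v_0$, a path from $v_0$ to $v$ and the two edges at $v$ identify $X=\mu_{E'}^{-1}(H)$ with $H\times G^3$. The group $K=G^3$ acts simply transitively on the second factor. So the action is free and proper, $P=H$, and $\B'=(G\ltimes H)\times A_v$.

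Suppose that $B$ had an integration $\B$. As $G$ is simply connected, $\g\ltimes H\to B$ would integrate to a morphism $G\ltimes H\to\B$. At $h_t$ it would send
\[ \exp(2\pi tZ)=\exp(2\pi(t+i)Z)\]
to a unit. But the classes of $2\pi tZ$ in $B_{h_t}$ are nonzero for $t\neq0$ and tend to zero with $t$. This contradicts Lemma \ref{lem:exp}. Hence the Poisson groupoid which \cite[Thm.~3.5]{Al1} attaches to these data is not integrable.
\end{exa}

\section{An integrable Poisson groupoid without a symplectic double}

We now show that the implication from (1) to (3) in Theorem \ref{thm:int} does not hold for arbitrary Poisson groupoids.

\begin{thm}\label{thm:cou}
There is a Hausdorff Poisson groupoid $\G$ with 1-connected source fibers which is integrable as a Poisson manifold, and such that no Poisson groupoid with the same Lie bialgebroid is integrated by a symplectic double groupoid.
\end{thm}

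We use the following results of Crainic and Fernandes \cite{CF}. At a point $g$ of a regular Poisson manifold, the {\em monodromy group} $\Lambda_g\subset\ker\pi^\sharp_g$ consists of the transverse derivatives of the symplectic areas of the classes in $\pi_2$ of the leaf. Its elements are homotopic to zero as constant cotangent paths, so they exponentiate to units in every integration. The manifold is integrable if and only if some neighborhood of the zero section contains no nonzero element of any $\Lambda_g$.

\begin{proof}
{\em Step (1): the groupoid.} Let $Y=\mathbb R^3/\mathbb Z^3$, and let $Y''$ be a small open ball around a point $y_0$. Choose a closed 1-form $\vartheta$ on $Y$ with period group $\mathbb Z+\sqrt2\,\mathbb Z$ which vanishes on $Y''$. Choose small closed round balls $D_1,\dots,D_m$ which miss $y_0$ and whose interiors cover $Y-Y''$. Then $Y'=Y-\bigcup_jD_j$ contains $y_0$ and its closure lies in $Y''$. Take distinct points $b_1,\dots,b_m\in S^2$ and put
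\[ O=(S^2\times Y)-\bigcup_j\{b_j\}\times D_j,\qquad \G=\left(T^*S^2\times\Pi_1(Y)\right)\big|_O\times\mathbb R\ \rightrightarrows\ O\times\mathbb R .\]
Here $T^*S^2$ is a groupoid under fiberwise addition, $\Pi_1(Y)$ is the fundamental groupoid, and $\mathbb R$ is a unit groupoid with coordinate $z$. A source fiber of $\G$ is the product of $\mathbb R^2$ with $\mathbb R^3$, or with the complement in $\mathbb R^3$ of a periodic family of disjoint closed balls. So it is 1-connected.

For $\ell\in\Pi_1(Y)$ put $\lambda(\ell)=\int_\ell\vartheta$. Let $\beta$ be the pullback to $T^*S^2$ of an area form of total area $1$. Give $\G$ the regular Poisson structure whose leaves are the level sets of $(\ell,z)$, with the symplectic forms
\[ \omega_{\mathrm{can}}+z\,\lambda(\ell)\,\beta .\]
Since $\lambda$ is additive, the graph of the multiplication is a union of Lagrangian submanifolds of leaves of $\G\times\G\times\overline\G$. So it is coisotropic, and $\G$ is a Poisson groupoid.

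{\em Step (2): integrability.} If an endpoint of $\ell$ lies outside $Y'$, the leaf is the cotangent bundle of a punctured sphere. Its $\pi_2$ vanishes, so $\Lambda_g=0$. If both endpoints lie in $Y'$, the leaf is $T^*S^2$ and its zero section has area $z\lambda(\ell)$. On the open set where both endpoints lie in $Y''$, the function $\lambda$ is locally constant. So in the second case
\[ \Lambda_g=\mathbb Z\,\lambda(\ell)\,dz .\]
That open set contains the closure of $\{g\mid\Lambda_g\neq0\}$. Hence near each point all the monodromy groups lie in $\mathbb Zc\,dz$ for one constant $c$, and $\G$ is integrable.

{\em Step (3): there is no double.} Let $\G'$ be a Poisson groupoid with the same Lie bialgebroid. The canonical morphism $\G\to\G'$ is a local diffeomorphism. It is Poisson, because a multiplicative Poisson structure on $\G$ is determined by its Lie bialgebroid \cite{MX}. For $g\in\G$ let $\bar g$ be its image, and let $\xi_g\in T^*_{\bar g}\G'$ correspond to $dz$.

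Suppose that a symplectic double groupoid $\mathcal D$ integrates $\G'$. As in the proof of Theorem \ref{thm:poi}, the infinitesimal form identifies the Lie algebroid of $\mathcal D\rightrightarrows\G'$ with the cotangent groupoid $T^*\G'$. Fix a unit $\mathbf 1$ of $\G$ lying over $y_0$, and let $c\in\mathbb Z+\sqrt2\,\mathbb Z$. The isotropy group at $\mathbf 1$ contains an element $g$ with $\lambda=c$. Then $c\,dz\in\Lambda_g$. Cotangent homotopies push forward along a Poisson local diffeomorphism, so $\exp(c\,\xi_g)=\mathtt u_0(\bar g)$ in $\mathcal D$.

Since $z(g_1g_2)=z(g_1)$, we have $c\,\xi_g\cdot0_{\bar g^{-1}}=c\,\xi_{\mathbf 1}$ in the cotangent groupoid. The structure maps of $\mathcal D$ in direction $1$ are morphisms for direction $0$. So the one-parameter subgroup $\exp(tc\,\xi_g)$ can be multiplied in direction $1$ by the constant one $\mathtt u_0(\bar g^{-1})$, and the product is the one-parameter subgroup $\exp(tc\,\xi_{\mathbf 1})$. At $t=1$ we find that $\exp(c\,\xi_{\mathbf 1})$ is a unit. This holds for every $c$ in a dense subgroup of $\mathbb R$, which contradicts Lemma \ref{lem:exp}.
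\end{proof}

\appendix
\section{Multiple groupoids of cubes and their quotients}\label{app}

Let $C$ be a Lie subgroup of a Lie group $D$. We call a map $\phi:Y\to C\backslash D$ {\em smooth} if it has smooth local lifts to $D$, and a {\em submersion} if these lifts are transverse to the cosets. Two lifts differ by a smooth map into $C$. So $\phi$ has a well defined derivative $T\phi$ with values in the normal space of the coset, where the normal spaces along one coset are identified by left translation. We call this the tangent space of $C\backslash D$. Products of coset spaces and manifolds are treated in the same way.

\begin{lem}\label{lem:A1}
Let $\phi_i:Y\to C_i\backslash D_i$, $i\in[n]$, be maps such that $(\phi_1,\dots,\phi_n)$ is a submersion. Then
\[ Y_I=\{y\in Y^{Q_I}\mid\phi_i(y_\epsilon)=\phi_i(y_{\epsilon^i})\text{ for all }i\in I,\ \epsilon\in Q_I\}\]
is a weakly embedded submanifold of $Y^{Q_I}$, with tangent spaces given by $T\phi_i(u_\epsilon)=T\phi_i(u_{\epsilon^i})$. As subgroupoids of the pair groupoids of the $Y_{I-i}$, these manifolds form an $n$-fold Lie groupoid.
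\end{lem}
\begin{proof}
Near a point of $Y^{Q_I}$ choose lifts $\tilde\phi_{i,\epsilon}$ of the maps $\phi_i\circ\pr_\epsilon$. Then $Y_I$ is the preimage of a product of copies of the $C_i$ under the map with components $\tilde\phi_{i,\epsilon}\tilde\phi_{i,\epsilon^i}^{-1}$, for $i\in I$ and $\epsilon_i=1$. This map is transverse to that product, because all the vectors $T\phi_i(u_\epsilon)$ can be prescribed independently. A transverse preimage of a weakly embedded submanifold is weakly embedded and has the expected tangent spaces. It follows that the structure maps are smooth.

Suppose that vectors $u_\epsilon$ are given on a subset of $Q_I$ and satisfy the linearized equations among themselves. At a further vertex, the equations prescribe at most one value of each $T\phi_i$. So the family extends to that vertex, and by induction to all of $Q_I$. Starting from a face shows that $\so_i$ is a submersion. Starting from $Q_I-\{(1,\dots,1)\}$ gives condition (2) of Definition \ref{def:mul}.
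\end{proof}

\begin{lem}\label{lem:A2}
Let $(Y_I)$ be a $J$-fold Lie groupoid and let $(K_I)$ be a $J$-fold groupoid in the category of Lie groups. Suppose that there are principal actions $K_I\times Y_I\to Y_I$ which form a morphism of $J$-fold groupoids. Then the $Y_I/K_I$ form a $J$-fold Lie groupoid. In each direction, the projection is a surjective submersion on composable pairs.
\end{lem}
\begin{proof}
We first note a lifting property. Suppose that we are given a class in $Y_I/K_I$ and, for some of the $i\in I$, lifts $y_i\in Y_{I-i}$ of its sources with $\so_j(y_i)=\so_i(y_j)$. Then the class has a representative with these sources. Indeed, start with any representative $y$ and treat the indices in turn. Write $y_j=k\cdot\so_j(y)$ with $k\in K_{I-j}$, and replace $y$ by $\mathtt u_j(k)\cdot y$. For an index $i$ treated earlier we have $\so_i(k)=1$ by freeness, so $\so_i(y)$ does not change. The same argument works for germs of smooth maps. With $K_I$ replaced by its Lie algebra, it works for tangent vectors at a given point of $Y_I$.

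With one prescribed source, this shows that composable classes have composable representatives, locally in smooth families. By freeness, these are unique up to a composable pair in $K_I$. So the multiplications descend to smooth maps, and the last assertion holds. With two prescribed sources, it shows that a $2\times2$ array of composable classes lifts to a composable array, and so the interchange laws descend.

Finally, take vectors in the quotient as in Definition \ref{def:mul}(2), and a point $y\in Y_I$ over the given point. Lift the vectors one at a time to $u_i\in T_{\so_i(y)}Y_{I-i}$, prescribing $T\so_j(u_i)=T\so_i(u_j)$ for the earlier indices $j$. The $u_i$ are the images of a vector in $T_yY_I$, and its class is the required vector.
\end{proof}

\end{document}
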